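\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{\widetilde{\varphi}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ca}{\mathrm{Ca}}
\newcommand{\av}{\mathrm{av}}
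\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\lt}{\mathrm{lt}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Product theorem with a cscK factor]{Product theorem for K-stability with a constant scalar curvature factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a product of two polarized manifolds, one of which has a constant scalar curvature K\"ahler metric, is K-(poly)stable if and only if both factors are. The polarizations are arbitrary, and the other factor need not have any canonical metric.
\end{abstract}

\maketitle

\section{Introduction}

Tian \cite{Tia97} and Donaldson \cite{Don02} designed K-stability to detect constant scalar curvature K\"ahler (cscK) metrics on polarized manifolds. Uniform versions of the condition are now known to do so \cite{BJ25b,DZ25,Tru26}. The original version does not: Liu \cite{Liu26} has constructed a K-polystable fivefold without a cscK metric.

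Zhuang \cite{Zhu20} showed that a product of $\bQ$-Fano varieties is K-semistable, K-polystable, K-stable or uniformly K-stable exactly when its factors are. His proof goes through the $\delta$-invariant, as do the later variants \cite{Zho20,Fuj24}, and this invariant does not characterize K-stability for a general polarization. For polarized manifolds, two of the four statements can now be read off from product metrics. The uniform one follows from \cite{Tru26}. The semistable one holds because K-semistability is equivalent to the vanishing of the infimum of the Calabi functional \cite{Don05,LW26} (see also \cite{His26}). By Liu's example, the K-polystable statement does not follow in this way, and no metric description of K-stability is available either.

In this paper we prove the two remaining statements when just one of the factors has a cscK metric.

\begin{thm}\label{main:product}
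Let $(X_i,L_i)$ $(i=1,2)$ be polarized manifolds and let $(X,L)=(X_1\times X_2,L_1\boxtimes L_2)$. Assume that $c_1(L_2)$ contains a cscK metric. Then $(X,L)$ is K-polystable $($resp.\ K-stable$)$ if and only if both $(X_i,L_i)$ are K-polystable $($resp.\ K-stable$)$.
\end{thm}

Here all normal ample test configurations are allowed, equivariant or not, and $\Aut(X_1,L_1)$ is not assumed to be reductive. The second factor is automatically K-polystable \cite{BDL20}. It can be, for instance, a curve, a flag variety, an anticanonically polarized K-polystable Fano manifold, or any uniformly K-stable manifold. In particular, the product of Liu's fivefold with any of these is K-polystable. We expect the cscK hypothesis to be superfluous, but we have not been able to remove it: the case where \emph{both} factors are K-polystable without a cscK metric remains open. We also do not treat singular varieties.

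Theorem \ref{main:product} comes from a description of the test configurations with vanishing Donaldson--Futaki invariant, in the spirit of \cite[Theorem 1.3]{Zhu20}.

\begin{thm}[=Corollary \ref{cor:split}]\label{main:split}
In the setting of Theorem \ref{main:product}, assume that $(X_1,L_1)$ is K-semistable, and let $\bT$ be a maximal torus of $\Aut(X_2,L_2)/\bG_m$. Then every $\bT$-equivariant test configuration of $(X,L)$ with $\DF=0$ is the fiber product over $\bA^1$ of a test configuration of $(X_1,L_1)$ with $\DF=0$ and a product test configuration of $(X_2,L_2)$.
\end{thm}

We now describe the proof and the plan of the paper. Section \ref{sec:prelim} collects background material. By K-semistability, $X_1$ has metrics $\omega_1$ whose scalar curvature is almost constant, but nothing else is known about their geometry. In Section \ref{sec:rigid} we consider the geodesic ray of a test configuration with $\DF=0$, starting at the product of $\omega_1$ with the cscK metric. We show that its initial velocity is close to a Killing potential along $X_2$ (Theorem \ref{thm:rigid}). The main point is that the estimate does not involve the geometry of $\omega_1$. To obtain it we split the K-energy into a part along $X_1$, which the Bergman kernel method of Berman and Berndtsson \cite{BB17} bounds from below, and a transverse part, which can be linearized by integration by parts alone. In Section \ref{sec:split} we iterate this short time estimate, returning after each step to an almost cscK metric on $X_1$ by means of the resolvents constructed in the recent preprint of Li and Wang \cite{LW26}. This gives Theorem \ref{main:split} and the K-stable case. Section \ref{sec:poly} treats non-equivariant test configurations. As in \cite{CS19,Liu26}, we compare them with their initial filtrations under a torus.

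\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}

A polarized manifold $(X,L)$ is a smooth connected complex projective variety with an ample line bundle. We put $n=\dim X$, $V=(L^n)$, $R_m=H^0(X,mL)$, $N_m=\dim R_m$ and $R=\bigoplus R_m$. We freely replace $L$ by a multiple. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\Delta=\tr_\omega dd^c$ and $|\nabla u|^2=\tr_\omega(du\wedge d^cu)$.

\subsection{Filtrations and K-stability}

A \emph{filtration} $\cF$ assigns a real number $\cF(s)$ to each nonzero $s\in R_m$. We require that the sets $\cF^\lambda R_m=\{\cF\ge\lambda\}\cup\{0\}$ are subspaces, that $\cF(ss')\ge\cF(s)+\cF(s')$, and that $|\cF|\le Am$ on $R_m$ for some constant $A$. Let $\av_m(\cF)$ be the mean of the jumping numbers on $R_m$ and let $E(\cF)=\lim\av_m(\cF)/m$.

Test configurations are always normal and ample; we refer to \cite{BHJ17}. After replacing $L$ by a multiple, a test configuration $\cX$ is given by an integer valued filtration $\cF$, generated in degree one, whose Rees algebra is normal. The central fiber $\cX_0$ has homogeneous coordinate ring $\gr_\cF R$, and
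\begin{equation}\label{eq:DF}
\av_m(\cF)=mE(\cF)-\tfrac12\DF(\cX)+O(1/m).
\end{equation}
The moments of the jumping numbers divided by $m$ agree with those of the Duistermaat--Heckman measure up to $O(1/m)$. We call $\cX$ a \emph{product} if $\cF$ is defined by a grading of the algebra $R$, and \emph{trivial} if $\cF=cm$ for a constant $c$. The manifold is \emph{K-semistable} if $\DF\ge0$ for all test configurations. It is \emph{K-polystable} (resp.\ \emph{K-stable}) if in addition $\DF=0$ only for product (resp.\ trivial) ones.

Let $X^{\rm div}$ be the set of divisorial valuations, including the trivial one. To a filtration $\cF$, and to a bounded function $f$ on $X^{\rm div}$, we attach respectively
\[
f_\cF(v)=\sup_{m,\ s\in R_m}\frac{\cF(s)-v(s)}m,\qquad \cF_f(s)=\inf_{v}\big(v(s)+mf(v)\big)\quad(s\in R_m).
\]
Then $\cF\le\cF_{f_\cF}$, with equality if $\cF$ is of the form $\cF_f$. A \emph{Fubini--Study function} is a function $f(v)=\frac1d\max_i(\lambda_i-v(s_i))$, where $\lambda_i\in\bQ$ and the finitely many $s_i\in R_d$ have no common zero.

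\begin{prop}[\cite{BHJ17,BJ22,BJ25a}]\label{prop:NA}
\begin{enumerate}
\item For any filtration $\cF$, the function $f_\cF$ is the restriction of a unique bounded $L$-psh function on the Berkovich space of $X$, and $E(\cF)$ is its Monge--Amp\`ere energy $E(f_\cF)$. On bounded $L$-psh functions, $E$ is strictly increasing, concave, strictly concave modulo constants, and continuous along increasing sequences that converge on $X^{\rm div}$.
\item If $f$ is a Fubini--Study function and $k$ is sufficiently divisible, then $k\cF_f$ is the filtration of a test configuration, in sufficiently divisible degrees.
\item The filtration of a test configuration with reduced central fiber satisfies $\cF=\cF_{f_\cF}$.
\end{enumerate}
\end{prop}

\subsection{K\"ahler potentials}

Fix a Hermitian metric on $L$ with K\"ahler curvature form $\omega$. For a bounded $\omega$-psh function $\vp$ put $\omega_\vp=\omega+dd^c\vp$, $\mu_\vp^{(k)}=V^{-1}\omega_\vp^k\wedge\omega^{n-k}$, $\mu_\vp=\mu^{(n)}_\vp$ and $\mu=V^{-1}\omega^n$. The numbers $\int\vp\,\mu^{(k)}_\vp$ decrease with $k$, and their mean is the energy $E(\vp)$. With $J(\vp)=\int\vp\,\mu-E(\vp)$ we have
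\begin{equation}\label{eq:IJ}
\int|\nabla\vp|^2\mu\le(n+1)J(\vp),\qquad\int\vp\,(\mu-\mu_\vp)\le(n+1)J(\vp).
\end{equation}
For a closed real $(1,1)$-form $\alpha$, let $J_\alpha$ be the functional with $J_\alpha(0)=0$ and derivative $nV^{-1}\alpha\wedge\omega_\vp^{n-1}-c\mu_\vp$, where $c$ is chosen to make the total mass zero. The K-energy is
\[
M(\vp)=\int\log(\mu_\vp/\mu)\,\mu_\vp-J_{\Ric(\omega)}(\vp).
\]
Let $\cH$ be the space of smooth K\"ahler potentials. For $y\in\cH$ let $S_y$ be the scalar curvature, $\bar S$ its mean, and $\Ca(y)=\Ca(\omega_y)=\|S_y-\bar S\|_{L^2(\mu_y)}$.

We use the distances $d_1\le d_2$ of \cite{Dar15}. The completion $(\cE^2,d_2)$ of $\cH$ is CAT(0) \cite{Dar17}. The K-energy extends to a $d_1$-lower semicontinuous, geodesically convex functional, and $d_1$ is convex along pairs of geodesics \cite{BB17,BDL17}. For $y,z\in\cH$, let $\log_yz$ be the initial velocity of the geodesic from $y$ to $z$ parametrized by $[0,1]$; this geodesic is $C^{1,1}$ \cite{CTW17}. Then
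\begin{equation}\label{eq:log}
\|\log_yz-\log_yz'\|_{L^2(\mu_y)}\le d_2(z,z'),\quad\text{with equality if }z'=y
\end{equation}
(see \cite[Theorem 3.1]{DL20}), so $\log_y$ extends to $\cE^2$. We have $|\log_yz|\le\sup|z-y|$, $\log_yz\le z-y$, $\int\log_yz\,\mu_y=E(z)-E(y)$ and $\int|\log_yz|\,\mu_y=d_1(y,z)$. By \cite{BB17,BDL17},
\begin{equation}\label{eq:subgrad}
M(z)\ge M(y)+\int(\bar S-S_y)\log_yz\ \mu_y\qquad(y\in\cH,\ z\in\cE^2).
\end{equation}

Let $P(\vp,\psi)$ be the largest $\omega$-psh function below $\vp$ and $\psi$, and put
\[
d^+(\vp,\psi)=E(\vp)-E(P(\vp,\psi))=\tfrac12\big(d_1(\vp,\psi)+E(\vp)-E(\psi)\big).
\]
Then $d^+\le d_1$, and $d^+$ satisfies the triangle inequality and is convex along pairs of geodesics. By approximation, the properties of $\log$ give for bounded potentials
\begin{equation}\label{eq:dplus}
d^+(\vp,\psi)\le\int(\vp-\psi)_+\,\mu_\psi,\qquad d_2(\vp,\psi)^2\le d_1(\vp,\psi)\sup|\vp-\psi|.
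\end{equation}
If $d_1(0,\vp_i)\le\Lambda$ for $i=1,2,3$, then by \cite[Appendix A]{BBJ21}
\begin{equation}\label{eq:holder}
\Big|\int(\vp_1-\vp_2)\,\mu_{\vp_3}\Big|\le C_n\,d_1(\vp_1,\vp_2)^{2^{-n}}\Lambda^{1-2^{-n}}.
\end{equation}

The only recent results that we use are the following.

\begin{thm}[{\cite[Corollary 1.3, Theorem 2.1 and Lemma 2.2]{LW26}}]\label{thm:LW}
\begin{enumerate}
\item If $(X,L)$ is K-semistable, then $\inf_\cH\Ca=0$.
\item For every $z\in\cH$ there is a K\"ahler potential $p$, of class $C^{4,\beta}$ for all $\beta<1$, such that $\bar S-S_p=\log_pz$. If $y\in\cH$ tends to $p$ in $C^4$, then $\log_yz\to\log_pz$ uniformly.
\end{enumerate}
\end{thm}

\subsection{Geodesic rays}

A filtration $\cF$ defines a geodesic ray starting at $0$,
\begin{equation}\label{eq:ray}
\vp^\cF_t={\sup}^*\Big\{\tfrac1m\big(\log|s|^2+t\cF(s)\big)\ \Big|\ m\ge1,\ s\in R_m,\ \sup|s|\le1\Big\},
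\end{equation}
with $E(\vp^\cF_t)=tE(\cF)$; see \cite{RWN14} and \cite[Proposition 4.6]{DXZ23}. It is convex and $A$-Lipschitz in $t$. Using the metric given by $y\in\cH$ instead, we get a ray $\vp^{\cF,y}$ starting at $y$, and $|\vp^{\cF,y}_t-\vp^\cF_t|\le\sup|y|$.

Suppose that $\cF$ comes from a test configuration $\cX$. Then the ray is locally $C^{1,1}$ on $X\times[0,\infty)$ \cite{CTW18}. It dominates every psh path $\ell_t$ with $\ell_0\le 0$ and $\ell_t\le\vp^\cF_t+O(1)$ \cite{Ber16}. The law of $\dot\vp^\cF_0$ under $\mu$ is the Duistermaat--Heckman measure \cite{His16}. Finally, by \cite[Proposition 5.1]{Xia21} and \cite{BHJ17},
\begin{equation}\label{eq:slope}
M(\vp^\cF_t)\le tM^{\rm NA}(\cX)\le t\,\DF(\cX),
\end{equation}
and $M^{\rm NA}(\cX)=\DF(\cX)$ only if $\cX_0$ is reduced.

Let a torus $\bT$ act on $(X,L)$, and choose a real linear form $\zeta$ that is injective on its character lattice. For $s\in R_m$, let $\wt(s)$ be the least value of $\zeta$ on the weights occurring in $s$, and call the corresponding component of $s$ the lowest one. The \emph{initial filtration} $\cG$ of $\cF$ is defined by letting $\cG^\lambda R_m$ be the span of the lowest components of the elements of $\cF^\lambda R_m$. It is $\bT$-invariant and has the same jumping numbers as $\cF$, but it need not be finitely generated. It is the degreewise limit of a sequence of $\bT$-translates $\cF_j$ of $\cF$.

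\begin{lem}\label{lem:limit}
For each $t$ we have $d_1(\vp^{\cF_j}_t,\vp^\cG_t)\to0$.
\end{lem}

\begin{proof}
Let $\psi$ be the maximum of finitely many of the functions in \eqref{eq:ray} for $\cG$, given by sections without common zero. Approximating these sections, we get $\vp^{\cF_j}_t\ge\psi-o(1)$. Both $\vp^{\cF_j}_t$ and $\vp^\cG_t$ have energy $tE(\cG)$, so $\limsup_j d_1(\vp^{\cF_j}_t,\vp^\cG_t)\le2(tE(\cG)-E(\psi))$. Now let $\psi$ increase almost everywhere to $\vp^\cG_t$.
\end{proof}

\section{Rigidity along the cscK factor}\label{sec:rigid}

From now on $(X,L)=(X_1\times X_2,L_1\boxtimes L_2)$ and $\omega=\omega_1+\omega_2$, where $\omega_2\in c_1(L_2)$ is a fixed cscK metric and $\omega_1\in c_1(L_1)$ is a K\"ahler form. The symbols $n_i$, $V_i$, $\mu_i$, $\Ric_i$, $dd^c_i$, $\Delta_i$ refer to $(X_i,\omega_i)$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. The Lichnerowicz operator
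\[
\bL=\Delta_2^2+\langle\Ric_2,dd_2^c\,\cdot\,\rangle
\]
of $X_2$ is elliptic and nonnegative, and its kernel consists of the Killing potentials. Put $\cK=L^2(\mu_1)\otimes\ker\bL\subseteq L^2(\mu)$.

\begin{thm}\label{thm:rigid}
Let $\cF$ be the filtration of a test configuration of $(X,L)$ with $\DF=0$. For every $\kappa>0$ there is $\epsilon>0$, depending only on $\kappa$, $n$, $\omega_2$ and the jumping numbers of $\cF$, with the following property. If $\Ca(\omega_1)\le\epsilon$, then $\dot\vp^\cF_0$ lies within distance $\kappa$ of $\cK$ in $L^2(\mu)$.
\end{thm}

In this section, constants may depend on $n$, $\omega_2$ and the jumping numbers of $\cF$, but \emph{never on $\omega_1$}. We write $\vp_t=\vp^\cF_t$, $u_t=\vp_t/t$ and $u_0=\dot\vp_0$. Then $u_t$ increases with $t$ and $|u_t|\le A$.

We need three lemmas. The first uses the Bergman kernel expansion in the manner of \cite{Don05}; a related bound on $\nabla u_0$ appears in Inoue's work on the $\mu$-entropy \cite{Ino21}.

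\begin{lem}\label{lem:J}
If $\Ca(\omega)\le1$, then $J(\vp_t)\le Ct^2$ for all $t\ge0$.
\end{lem}

\begin{proof}
We first show that $\|\nabla u_0\|\le C$. Let $(s_i)$ be an $L^2(\mu)$-orthonormal basis of $R_m$ adapted to $\cF$, and let $\lambda_i=\cF(s_i)/m$. Put
\[
\ell_t=\frac1m\log\frac1{N_m}\sum e^{mt\lambda_i}|s_i|^2,\qquad \beta_{k}=\frac{\sum\lambda_i^k|s_i|^2}{\sum|s_i|^2}\quad(k=1,2).
\]
Then $\dot\ell_0=\beta_1$ and $\ddot\ell_0=m(\beta_2-\beta_1^2)$. As $\ell_t$ is a psh path, $|\nabla\beta_1|^2_{\omega_{\ell_0}}\le\ddot\ell_0$. The Bergman kernel expansion reads $N_m^{-1}\sum|s_i|^2=1+\frac{S-\bar S}{2m}+O_\omega(m^{-2})$ in $C^\infty$, where $S$ is the scalar curvature of $\omega$. Hence $\ell_0=O_\omega(m^{-2})$, and for $m$ large (depending on $\omega$) the integral $\int\beta_k\,\mu_{\ell_0}$ is within $C/m$ of the $k$-th moment of the Duistermaat--Heckman measure. This moment equals $\int (u')^k\mu_{\ell_0}$, where $u'$ is the initial velocity of $\vp^{\cF,\ell_0}$. Since $\ell_t\le\vp_t^{\cF,\ell_0}$, we have $\beta_1\le u'$, and so
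\[
\int(u'^2-\beta_1^2)\,\mu_{\ell_0}\le2A\int(u'-\beta_1)\,\mu_{\ell_0}\le C/m.
\]
Thus $\int\ddot\ell_0\,\mu_{\ell_0}\le C$, and $\|\nabla\beta_1\|\le C$ for large $m$. Next, $t\beta_1\le\ell_t-\ell_0\le\vp_t+2\sup|\ell_0|$ for all $t>0$, so $\limsup_m\beta_1\le u_0$ pointwise. As $\int\beta_1\mu\to\int u_0\,\mu$, we get $\beta_1\to u_0$ in $L^1$. Hence $\|\nabla u_0\|\le C$.

Fix $r>0$ and consider the bounded function $t\mapsto\int(\vp_{t+r}-\vp_t)\,\mu_{\vp_t}$. Let $\Omega$ and $\Omega'$ be the positive currents defined by $\vp_t$ and $\vp_{t+r}$ on the product of $X$ with a half-plane. Since $\Omega^{n+1}=0$, the $dd^c$ of our function is the fiber integral of $V^{-1}\Omega'\wedge\Omega^n$. So the function is convex, and therefore nonincreasing. Differentiating at $t=0$ gives
\[
\frac{d}{dr}J(\vp_r)=\int(\dot\vp_r-u_0)\,\mu\le-\int u_0\Delta\vp_r\,\mu\le\|\nabla u_0\|\,\|\nabla\vp_r\|\le C\sqrt{J(\vp_r)},
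\]
where we used \eqref{eq:IJ}. The lemma follows by integration.
\end{proof}

Let $\vp$ be any $\omega$-psh function of class $C^{1,1}$. Define a probability measure
\[
\sigma=(V_1V_2)^{-1}\omega_\vp^{n_1}\wedge\omega_2^{n_2}.
\]
Write $\omega_\vp$ almost everywhere as a block matrix $(g_{ij})_{i,j=1,2}$ in unitary frames of the two factors. Where $g_{11}$ is invertible, put
\[
q=g_{22}-g_{21}g_{11}^{-1}g_{12}\ge0,\qquad F=q-\mathrm{Id},\qquad\rho=\det q.
\]
Elsewhere put $q=\mathrm{Id}$. For every $(n_2-k,n_2-k)$-form $\gamma$ on $X_2$ we have
\begin{equation}\label{eq:schur}
\omega_\vp^{n_1+k}\wedge\gamma=\binom{n_1+k}{k}\,\omega_\vp^{n_1}\wedge q^k\wedge\gamma.
\end{equation}
Indeed, $q$ is the restriction of $\omega_\vp$ to the orthogonal complement of $TX_1$ if $g_{11}$ is invertible. Otherwise $\omega_\vp$ has a null vector in $TX_1$, and both sides vanish. In particular $\mu_\vp=\rho\sigma$. Let $p_k$ be the $k$-th elementary symmetric function of the eigenvalues of $q$, divided by $\binom{n_2}k$, and let $\Sigma=\sum_{k=0}^{n_2}p_k$. All minors of $q$ are bounded by $C\Sigma$. By \eqref{eq:schur} and Stokes' theorem,
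\begin{equation}\label{eq:mass}
\int p_k\,\sigma=1\qquad(0\le k\le n_2).
\end{equation}
The transverse part of the entropy is $D(\vp)=\int\rho\log\rho\ \sigma\ge0$.

\begin{lem}\label{lem:fol}
We have $M(\vp)\ge D(\vp)-J_{\Ric_2}(\vp)-\Ca(\omega_1)\sup|\vp|$.
\end{lem}

\begin{proof}
We can approximate $\vp$ uniformly by elements of $\cH$ whose Hessians are bounded and converge almost everywhere. By dominated convergence and Fatou's lemma, we may thus assume $\vp\in\cH$. The claim is then that
\begin{equation}\label{eq:fol}
\int\log(\sigma/\mu)\,\mu_\vp-J_{\Ric_1}(\vp)\ge-\Ca(\omega_1)\sup|\vp|.
\end{equation}
Let $\psi_t$ $(0\le t\le1)$ be the geodesic from $0$ to $\vp$, and let $\Omega$ be the corresponding positive current on the product of $X$ with a strip. For $x_2\in X_2$, consider the Bergman measure of $H^0(X_1,K_{X_1}+mL_1)$ with weight $m\psi_t(\cdot,x_2)$, normalized to have mass one. Let $b_{m,t}(\cdot,x_2)$ be its density with respect to $\mu_1$. For large $m$ this is a positive $C^1$ function of all the variables. By the plurisubharmonic variation of Bergman kernels \cite{BP08},
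\[
dd^c\log b_m-\Ric_1+m\Omega\ge0.
\]
Put $M_m(t)=\int\log b_{m,t}\,\mu_{\psi_t}-J_{\Ric_1}(\psi_t)$. As $\Omega^{n+1}=0$, the current $dd^cM_m$ is the fiber integral of $V^{-1}(dd^c\log b_m-\Ric_1+m\Omega)\wedge\Omega^n$. So $M_m$ is convex and $M_m(1)\ge M_m(0)+M_m'(0)$. Writing $b=b_{m,0}$, we have
\[
M_m'(0)=\int\frac{\dot b}b\,\mu+\int\dot\psi_0\,\Delta\log b\ \mu-\int\dot\psi_0\,(S-\bar S)\,\mu,
\]
where $S$ is the scalar curvature of $\omega_1$. Since $b=1+O_{\omega_1}(1/m)$ in $C^\infty$, both $M_m(0)$ and the second integral tend to zero. Since $\int\dot b\,\mu=0$, the first integral equals $\int(1-b)\frac{\dot b}b\mu$. Now $\dot b/b=m(B_m\dot\psi_0-\dot\psi_0)$, where $B_m$ is the Berezin transform on $X_1$, and $B_m\dot\psi_0\to\dot\psi_0$ uniformly because $\dot\psi_0$ is continuous. So the first integral also tends to zero. Finally $b_{m,1}\to\sigma/\mu$ uniformly, and $|\dot\psi_0|\le\sup|\vp|$. This proves \eqref{eq:fol}.
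\end{proof}

\begin{lem}\label{lem:F}
For every $\delta>0$,
\[
\int_{\{|F|\le1\}}|F|^2\sigma\le CD(\vp),\qquad\int_{\{|F|\ge\delta\}}\Sigma\,\sigma\le C_\delta D(\vp).
\]
\end{lem}

\begin{proof}
Let $\Xi(q)=(\sqrt\rho-1)^2+\sum_{0<k<n_2}(p_k-\rho^{k/n_2})$. We have $(\sqrt\rho-1)^2\le\rho\log\rho-\rho+1$, and $1+\theta(\rho-1)-\rho^\theta\le C_\theta(\sqrt\rho-1)^2$ for $0<\theta<1$. With \eqref{eq:mass} this gives $\int\Xi\,\sigma\le CD(\vp)$. By the inequality of arithmetic and geometric means, $\Xi$ is nonnegative and vanishes only at $q=\mathrm{Id}$. Its Hessian there is nondegenerate, since the first term controls the trace of $F$ and the term $k=1$ controls the traceless part. Moreover $\Xi/\Sigma\to1$ as $q\to\infty$. Hence $|F|^2\le C\Xi$ if $|F|\le1$, and $\Sigma\le C_\delta\Xi$ if $|F|\ge\delta$.
\end{proof}

We also need test functions whose size does not refer to the geometry of $\omega_1$. Call a function on $X$ \emph{$\Lambda$-tame} if it equals $\Lambda(\psi-\psi')$, where $\psi,\psi'$ are $\omega$-psh of class $C^{1,1}$ and $|\psi|,|\psi'|\le1$. Tame functions on $X_1$ are defined in the same way, using $\omega_1$. Smooth functions on $X_2$ are tame. Sums and products of tame functions are tame (for products, use that $(\psi+1)^2$ is $4\omega$-psh). If $a$ is tame on $X$, then $\int_{X_2}a\,\mu_2$ is tame on $X_1$. In each case the new constant is bounded in terms of the old ones. Integration by parts gives the following.
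\begin{itemize}
\item[$(*)$] Let $a$ be $\Lambda$-tame, and let $\nu$ be $V^{-1}$ times a product of $n$ factors taken from $\omega_1,\omega_2,\omega_\vp$. Then replacing $\omega_\vp$ by $\omega$ changes $\int a\,\nu$ by at most $C\Lambda\sup|\vp|$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Assume $\Ca(\omega_1)\le\epsilon\le1$. Below, $\sigma$, $F$ and $\rho$ refer to $\vp_t$. Put $D(t)=D(\vp_t)$ and $Q(t)=J_{\Ric_2}(\vp_t)$.

\medskip\noindent\emph{Step 1: a bound for $D$.}
By \eqref{eq:slope} and Lemma \ref{lem:fol},
\begin{equation}\label{eq:DQ}
D(t)\le Q(t)+A\epsilon t.
\end{equation}
By \eqref{eq:schur}, $Q'(t)=\int\dot\vp_t\,\rho\,(\tr_q\Ric_2-\tr_{\omega_2}\Ric_2)\,\sigma$; here we use that $\omega_2$ is cscK. The function $\rho\,(\tr_q\Ric_2-\tr_{\omega_2}\Ric_2)$ is a linear combination of minors of $q$, and it equals $-\langle\Ric_2,F\rangle+O(|F|^2)$ for $|F|\le1$. So Lemma \ref{lem:F} gives
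\begin{equation}\label{eq:Qprime}
Q'(t)=-\int\dot\vp_t\,\langle\Ric_2,F\rangle\,\sigma+O(D(t)),
\end{equation}
and $|Q'|\le C(\sqrt D+D)$. Applying Gronwall's lemma to the square root of $A\epsilon+\int_0^t|Q'|$, we get
\begin{equation}\label{eq:Dbound}
D(t)+|Q(t)|\le C(t^2+\epsilon)\qquad(0\le t\le1).
\end{equation}

\medskip\noindent\emph{Step 2: linearization of $F$.}
Fix $r\in(0,1]$; note that $u_r$ is $C/r$-tame. From now on, $o(1)$ denotes a quantity that tends to zero with $t$, uniformly for all $\omega_1$ with $\Ca(\omega_1)\le t^2$, when the other parameters are fixed. For such $\omega_1$ we have $D(t)\le Ct^2$. We claim that if $a$ is $\Lambda$-tame on $X_1$ and $\alpha$ is a smooth real $(1,1)$-form on $X_2$, then
\begin{equation}\label{eq:linear}
\frac1t\int a\,\langle\alpha,F\rangle\,\sigma=\int a\,\langle\alpha,dd^c_2u_r\rangle\,\mu+O_\alpha(r\sup|a|)+o(1).
\end{equation}

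Fix $\delta\in(0,1)$, put $\omega_\delta=\omega_1+\delta\omega_2$, and let $\tvp$ be the largest $\omega_\delta$-psh function below $\vp_t$. Then $|\tvp|\le At$ and $\tvp$ is $C^{1,1}$ \cite{CZ19}. On $Y=\{\tvp<\vp_t\}$ the measure $(\omega_\delta+dd^c\tvp)^n$ vanishes, and outside $Y$ the Hessians of $\tvp$ and $\vp_t$ agree almost everywhere. Hence
\[
0=\int_Y(\omega_\delta+dd^c\vp_t)^n=V\int_Y\det(F+\delta\,\mathrm{Id})\,\sigma.
\]
The determinant is at least $(\delta/2)^{n_2}$ where $|F|\le\delta/2$, so Lemma \ref{lem:F} gives $\int_Y\Sigma\,\sigma\le C_\delta t^2$. By \eqref{eq:mass}, the same bound holds for the quantities attached to $\tvp$, which we mark with a tilde. Therefore
\begin{equation}\label{eq:tilde}
\int a\langle\alpha,F\rangle\sigma=\int a\langle\alpha,\widetilde F\rangle\widetilde\sigma+t\,o(1),\qquad\int\tvp\,\mu_{\tvp}=\int\vp_t\,\mu_{\vp_t}+t\,o(1).
\end{equation}

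Let $\gamma$ be the form on $X_2$ such that $\beta\wedge\gamma=\langle\alpha,\beta\rangle\omega_2^{n_2}$ for all $(1,1)$-forms $\beta$. Put
\[
\theta=\omega_1+dd^c\tvp,\qquad\Theta=\frac1{(n_1+1)V_1V_2}\sum_{k=0}^{n_1}\theta^k\wedge\omega_1^{n_1-k}.
\]
By \eqref{eq:schur}, $\theta^{n_1+1}\wedge\gamma=(n_1+1)V_1V_2\langle\alpha,\widetilde F\rangle\widetilde\sigma$. Since $\omega_1^{n_1+1}=0$, it follows that
\[
\int a\langle\alpha,\widetilde F\rangle\widetilde\sigma=\int a\,dd^c\tvp\wedge\gamma\wedge\Theta=\int\tvp\,dd^c(a\gamma)\wedge\Theta.
\]
We show that the terms in which $a$ is differentiated are small. Let $\Theta_\delta$ be defined like $\Theta$, with $\theta$ replaced by $\theta+\delta\omega_2\ge0$. For degree reasons,
\[
\gamma\wedge\Theta=\gamma\wedge(\Theta_\delta-\delta\omega_2\wedge\Theta'),\qquad d\gamma\wedge\Theta=d\gamma\wedge\Theta_\delta,
\]
where $\Theta'$ is a positive combination of products of $\omega_1$ and $\theta+\delta\omega_2$. We have $\pm\gamma\le C_\alpha\omega_2^{n_2-1}$. The currents $\pm dd^ca$ are dominated by a closed positive current in $2\Lambda[\omega_1]$, and $\int\omega_1\wedge\omega_2^{n_2-1}\wedge\Theta_\delta=O(\delta)$. So $dd^ca\wedge\gamma\wedge\Theta$ has total variation at most $C_\alpha\Lambda\delta$, and
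\[
\int da\wedge d^ca\wedge\omega_2^{n_2-1}\wedge\Theta_\delta\le C\Lambda^2\delta.
\]
Each of $d\gamma$ and $d^c\gamma$ is the product of $\omega_2^{n_2-1}$ with a $1$-form on $X_2$. By the Cauchy--Schwarz inequality, the two cross terms thus have total variation at most $C_\alpha\Lambda\sqrt\delta$. Writing $dd^c\gamma=h\,\omega_2^{n_2}$ and $\nu=\omega_2^{n_2}\wedge\Theta$, we obtain
\begin{equation}\label{eq:main term}
\frac1t\int a\langle\alpha,\widetilde F\rangle\widetilde\sigma=\int\frac{\tvp}t\,ah\,\nu+O_\alpha(\Lambda\sqrt\delta).
\end{equation}
Now $0\le\nu\le C\sum_k\mu^{(k)}_{\tvp}$, and $\tvp/t\le u_t\le u_r$ for $t\le r$. By $(*)$, \eqref{eq:tilde}, \eqref{eq:IJ} and Lemma \ref{lem:J},
\begin{equation}\label{eq:close}
\int\Big(u_r-\frac{\tvp}t\Big)\mu^{(k)}_{\tvp}\le\int u_r\,\mu-\int u_t\,\mu_{\vp_t}+o(1)\le Cr+o(1).
\end{equation}
So in \eqref{eq:main term} we may replace $\tvp/t$ by $u_r$, and then $\nu$ by $\mu$ using $(*)$, with an error as in \eqref{eq:linear}. We have $\int u_rah\,\mu=\int a\langle\alpha,dd^c_2u_r\rangle\mu$. As $\delta$ is arbitrary, \eqref{eq:linear} follows.

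\medskip\noindent\emph{Step 3: the Lichnerowicz operator.}
Fix $N\ge1$, and let $e_1,\dots,e_l$ be an orthonormal basis of eigenfunctions for the eigenvalues of $-\Delta_2$ that are at most $N$. Put
\[
a_i=\int_{X_2}u_re_i\,\mu_2,\qquad w=\sum a_ie_i.
\]
The $a_i$ are tame with a constant depending on $N$ and $r$, and $|a_i|\le A$. By \eqref{eq:IJ} and Lemma \ref{lem:J} we have $\|\nabla u_r\|\le C$ and $\int(u_r-u_0)\mu\le Cr$. Hence
\begin{equation}\label{eq:w}
\|u_r-w\|^2\le C/N,\qquad\|u_r-u_0\|^2\le Cr.
\end{equation}
Apply the inequality $\rho\log\rho-\rho+1\ge f\rho-e^f+1$ with $f=t\Delta_2w$. By Lemma \ref{lem:F} we get
\[
D(t)\ge t\int\Delta_2w\,\tr F\ \sigma-\frac{t^2}2\int(\Delta_2w)^2\sigma-C_Nt^3.
\]
We have $\int\Delta_2w\,\Delta_2u_r\,\mu=\|\Delta_2w\|^2$. So \eqref{eq:linear} and $(*)$ yield
\begin{equation}\label{eq:Dlower}
t^{-2}D(t)\ge\tfrac12\|\Delta_2w\|^2-C_Nr-o(1).
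\end{equation}
In particular $\|\Delta_2w\|\le C$, provided that $r$ is small in terms of $N$, and $t$ is small in terms of both. We assume this, and also $r\le1/N$.

We turn to $Q'$. Both $\dot\vp_t$ and $u_r$ dominate $u_t$, and $\int\dot\vp_t\,\mu_{\vp_t}=E(\cF)$. As in \eqref{eq:close}, this gives $\int|\dot\vp_t-u_r|\,\mu_{\vp_t}\le Cr+o(1)$. The measure $\mu_{\vp_t}-\sigma$ has total variation $O(t)$ by Lemma \ref{lem:F}, and $\int(u_r-w)^2\sigma\le C/N+o(1)$ by $(*)$. So $\int(\dot\vp_t-w)^2\sigma\le C/N+o(1)$. By Lemma \ref{lem:F} and the Cauchy--Schwarz inequality, we may therefore replace $\dot\vp_t$ by $w$ in \eqref{eq:Qprime}, with an error $t(O(N^{-1/2})+o(1))$. Then \eqref{eq:linear} gives
\begin{equation}\label{eq:Qupper}
t^{-1}Q'(t)=-\int w\,\langle\Ric_2,dd_2^cu_r\rangle\,\mu+O(N^{-1/2})+O_N(r)+o(1).
\end{equation}
The operator $\langle\Ric_2,dd^c_2\,\cdot\,\rangle$ is symmetric, and $\|dd^c_2w\|=\|\Delta_2w\|\le C$. By \eqref{eq:w}, we may thus replace $u_r$ by $w$ in \eqref{eq:Qupper}.

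Now take $\epsilon=t^4$. Then \eqref{eq:Qupper} holds at all times in $[t^2,t]$, and $|Q(t^2)|\le Ct^4$ by \eqref{eq:Dbound}. Integrating, and using \eqref{eq:DQ} and \eqref{eq:Dlower}, we find
\[
\int w\,\bL w\ \mu\le CN^{-1/2}+C_Nr+o(1).
\]
The left side is at least $\mathrm{dist}(w,\cK)^2$ times the first positive eigenvalue of $\bL$. In view of \eqref{eq:w}, it remains to choose $N$ large, then $r$ small, and then $t$ small.
\end{proof}

\section{Splitting of test configurations}\label{sec:split}

In this section $(X_1,L_1)$ is K-semistable, and $\bT$ is a maximal torus of $\Aut(X_2,L_2)/\bG_m$. By the Matsushima--Lichnerowicz theorem, we may choose $\omega_2$ to be invariant under the maximal compact subgroup $\bT_c$ of $\bT$. After replacing $L$ by a multiple, we lift the action to $L_2$ so that the moment map $\mm$ has mean zero. Its image $P$ is the moment polytope, and $0$ is an interior point of $P$. The $\bT_c$-invariant elements of $\ker\bL$ are the functions $c+\langle\xi,\mm\rangle$, where $\xi$ is a real cocharacter. If $\bT$ is trivial, then $P=\{0\}$.

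Put $U_m=H^0(X_1,mL_1)$. For rational $\chi\in P$, let $W_{m,\chi}\subseteq H^0(X_2,mL_2)$ be the space of weight $m\chi$, so that $R_m=\bigoplus_\chi U_m\otimes W_{m,\chi}$. Given a filtration $\eta$ on $X_1$ and a real cocharacter $\xi$, let $\eta\boxplus\xi$ be the direct sum of the filtrations $\eta+m\langle\xi,\chi\rangle$ on these summands.

\begin{thm}\label{thm:split}
Let $\cF$ be the filtration of a test configuration of $(X,L)$ with $\DF=0$, and let $\cG$ be its initial filtration with respect to $\bT$. Then there are $\eta$ and $\xi$ such that, in sufficiently divisible degrees:
\begin{enumerate}
\item $\cG\le\eta\boxplus\xi$ and $\av_m(\eta\boxplus\xi)-\av_m(\cG)\to0$;
\item for some integer $k>0$ and some real $c$, the filtration $k(\eta+cm)$ comes from a test configuration of $(X_1,L_1)$ with $\DF=0$.
\end{enumerate}
\end{thm}

We keep $\cF$ and $\cG$ as in the statement. The results of Section \ref{sec:rigid} apply to all $\bT$-translates of $\cF$, with the same constants. By Lemma \ref{lem:limit} they pass to $\cG$ in the following form. First,
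\begin{equation}\label{eq:null}
M(\vp^{\cG,y}_t)\le M(y)\qquad(y\in\cH,\ t\ge0).
\end{equation}
Second, if $\Ca(\omega_1)\le1$, then $J(\vp^\cG_r)\le Cr^2$. Third, the distance from $\vp^\cG_r/r$ to $\cK$ tends to zero as $r$ and $\Ca(\omega_1)$ tend to zero.

Pullback embeds $\cE^2(X_1)$ isometrically into $\cE^2(X)$ as a closed convex subset, compatibly with $E$, $M$, $\Ca$ and $\log$. Let $\Pi$ be the nearest point projection onto it. It preserves $E$, because $d_2(\vp,z+c)^2=d_2(\vp,z)^2-2c(E(\vp)-E(z))+c^2$ for constants $c$.

\begin{lem}\label{lem:descent}
Let $\vp\in\cE^2(X)$ and $\delta>0$. Then there is $y\in\cH(X_1)$ with
\[
d_2(y,\Pi\vp)\le\Ca(y)+\delta,\qquad M(y)+\tfrac12\Ca(y)^2\le M(\vp)+\delta.
\]
\end{lem}

\begin{proof}
Choose $z\in\cH(X_1)$ close to $\Pi\vp$, and let $p$ be given by Theorem \ref{thm:LW}(2) on $X_1$. Then $\Ca(p)=d_2(p,z)$. We apply \eqref{eq:subgrad} and \eqref{eq:log} on $X$ at smooth approximations of $p$. In the limit we get
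\[
M(\vp)-M(p)\ge\tfrac12\big(d_2(p,z)^2+d_2(p,\vp)^2-d_2(z,\vp)^2\big).
\]
Here $d_2(p,\vp)\ge d_2(\Pi\vp,\vp)$, and $d_2(z,\vp)$ is as close to $d_2(\Pi\vp,\vp)$ as we wish. So we can take $y$ to be a $C^4$ approximation of $p$.
\end{proof}

For a real cocharacter $\xi$, let $\cG_\xi$ be the $\bT$-invariant filtration that equals $\cG+m\langle\xi,\chi\rangle$ on $U_m\otimes W_{m,\chi}$.

\begin{lem}\label{lem:step}
There is a finite set $Z$ of real cocharacters such that $\cG'=\min_{\xi\in Z}\cG_\xi$ has the following property. For every $\kappa>0$ there are $t,\epsilon>0$ such that
\[
d^+\big(\vp^{\cG',y}_t,\,\Pi\vp^{\cG,y}_t\big)\le\kappa t\qquad\text{for all $y\in\cH(X_1)$ with $\Ca(y)\le\epsilon$.}
\]
\end{lem}

\begin{proof}
Changing $\omega_1$, we may assume $y=0$. Let $r$ be small and $t=r^2$. Put $\vp_t=\vp^\cG_t$, $u=\vp_r/r$ and $\bar u=\int_{X_2}u\,\mu_2$. In this proof, $o(1)$ tends to zero as $r,\epsilon\to0$.

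We first locate $\Pi\vp_t$. The functions $tu$ and $t\bar u$ are $r\omega$-psh. So along the affine segment joining them, the Monge--Amp\`ere measures differ from $\mu$ by $O(r)$ in total variation. Estimating the length of this segment gives $d_2(tu,t\bar u)\le t(\|u-\bar u\|+o(1))$. Next, $\log_0\vp_t\le\vp_t\le tu$ and
\[
\int\log_0\vp_t\ \mu=E(\vp_t)=tE(\cG),\qquad E(tu)\le t\int u\,\mu\le t(E(\cG)+Cr).
\]
Hence $\|\log_0\vp_t-tu\|=t\,o(1)$, and $d_2(\vp_t,tu)=t\,o(1)$ by \eqref{eq:dplus}. As $\log_0\Pi\vp_t$ is a function on $X_1$, \eqref{eq:log} now gives
\[
d_2(\vp_t,\Pi\vp_t)\ge t(\|u-\bar u\|-o(1))\ge d_2(\vp_t,t\bar u)-t\,o(1).
\]
In a CAT(0) space we have $d_2(\Pi\vp_t,t\bar u)^2\le d_2(\vp_t,t\bar u)^2-d_2(\vp_t,\Pi\vp_t)^2$. So $d_2(\Pi\vp_t,t\bar u)=t\,o(1)$.

The function $u$ is $\bT_c$-invariant and $|u|\le A$. Its orthogonal projection to $\cK$ is therefore $\bar u(x_1)+\langle\xi(x_1),\mm(x_2)\rangle$, where $\xi(x_1)$ stays in a ball about the origin that depends only on $A$ and $\omega_2$. Choose $Z$ so that its convex hull contains this ball. Then $\min_{\xi\in Z}\langle\xi(x_1)+\xi,\mm\rangle\le0$ everywhere. Since $\mathrm{dist}(u,\cK)=o(1)$, we get
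\begin{equation}\label{eq:minZ}
\int\Big(\min_{\xi\in Z}\big(u+\langle\xi,\mm\rangle\big)-\bar u\Big)_+\mu=o(1).
\end{equation}
For an invariant filtration and an invariant metric, the supremum in \eqref{eq:ray} may be restricted to weight vectors (decompose high powers of $s$). It follows that the ray of $\cG_\xi$ is obtained from that of $\cG$ by the action of a real one-parameter subgroup $\gamma_t$ of $\bT$. Thus
\[
\vp^{\cG'}_t\le\vp^{\cG_\xi}_t=\vp_t\circ\gamma_t+t\langle\xi,\mm\rangle+O(t^2)\le t\big(u\circ\gamma_t+\langle\xi,\mm\rangle\big)+O(t^2)\qquad(\xi\in Z).
\]
As $\gamma_t$ acts only on $X_2$, we have $\|u\circ\gamma_t-u\|\le Ct\|\nabla u\|=o(1)$. So \eqref{eq:minZ} and \eqref{eq:dplus} give $d^+(\vp^{\cG'}_t,t\bar u)=t\,o(1)$, and the lemma follows.
\end{proof}

For $v\in X_1^{\rm div}$ and $s\in R_m$, let $v(s)$ be the minimum of $v$ on the coefficients of $s$ in a basis of $H^0(X_2,mL_2)$. This extends $v$ to a valuation on $X$. For rational $\chi\in P$ define
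\[
g_\chi(v)=\sup\Big\{\frac{\cG(s)-v(s)}m\ \Big|\ m\ge1,\ 0\ne s\in U_m\otimes W_{m,\chi}\Big\},\qquad\eta_\chi=\cF_{g_\chi}.
\]
Then $|g_\chi|\le A$, the function $\chi\mapsto g_\chi(v)$ is concave, and $\eta_\chi$ is a filtration on $X_1$.

\begin{prop}\label{prop:central}
We have $E(\eta_0)\le E(\cG)$.
\end{prop}

\begin{proof}
Fix $\kappa\in(0,1)$, and let $t,\epsilon$ be as in Lemma \ref{lem:step}. Define $y_k\in\cH(X_1)$ by taking $y_0=0$, and by letting $y_{k+1}$ be given by Lemma \ref{lem:descent} for $\vp=\vp^{\cG,y_k}_t$ and $\delta=2^{-k}$. Put $z_k=\Pi\vp^{\cG,y_k}_t$ and $c_k=\Ca(y_k)$. By \eqref{eq:null},
\[
M(y_{k+1})+\tfrac12c_{k+1}^2\le M(y_k)+2^{-k},\quad d_2(y_k,z_k)\le At,\quad d_2(z_k,y_{k+1})\le c_{k+1}+2^{-k}.
\]
By Theorem \ref{thm:LW}(1) and \eqref{eq:subgrad}, we have $M\ge-\theta\,d_2(0,\cdot)-C_\theta$ for every $\theta>0$. Summing over $k$ gives
\[
\frac12\sum_{k=1}^Kc_k^2\le\theta\Big(KAt+\sum_{k=1}^Kc_k\Big)+C'_\theta.
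\]
Hence $\sum_{k\le K}c_k^2=o(K)$ as $K\to\infty$. In particular $\sum_{k\le K}c_k=o(K)$, and $c_k\le\epsilon$ for all but $o(K)$ indices $k\le K$. With $\tau=Kt$, it follows that
\begin{equation}\label{eq:yK}
d_2(0,y_K)\le A\tau+o(\tau),\qquad E(y_K)=\tau E(\cG)+o(\tau).
\end{equation}

Write $\vp'=\vp^{\cG'}$. The function $r\mapsto d^+(\vp'_{kt+r},\vp^{\cG',y_k}_r)$ is convex and bounded, so it is nonincreasing. Therefore
\[
d^+(\vp'_{(k+1)t},y_{k+1})\le d^+(\vp'_{kt},y_k)+d^+(\vp_t^{\cG',y_k},z_k)+d_2(z_k,y_{k+1}).
\]
The middle term is at most $\kappa t$ if $c_k\le\epsilon$, and at most $Ct$ in any case. So $d^+(\vp'_\tau,y_K)\le2\kappa\tau$ for large $K$. In other words, $\psi=P(\vp'_\tau,y_K)$ satisfies $d_1(\vp'_\tau,\psi)\le2\kappa\tau$. Let $\bar\vp'_\tau=\int_{X_2}\vp'_\tau\,\mu_2$. By the concavity of $E$ on $X_1$, together with \eqref{eq:holder} and \eqref{eq:yK},
\[
E(\bar\vp'_\tau)-E(y_K)\le\int_X(\vp'_\tau-y_K)\,\mu_{y_K}\le\int_X(\vp'_\tau-\psi)\,\mu_{y_K}\le C\kappa^{2^{-n}}\tau,
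\]
where $C$ is independent of $\kappa$. We conclude that $\liminf_{\tau\to\infty}E(\bar\vp'_\tau)/\tau\le E(\cG)$.

Now let $d$ be sufficiently divisible. Let $(s_i)$ be a basis of $U_d\otimes W_{d,0}$ adapted to $\cG$, and let $s_{ij}\in U_d$ be the coefficients of $s_i$. We have $\cG'(s_i)=\cG(s_i)$. By compactness of the unit sphere in $W_{d,0}$, we also have $\int_{X_2}\log|s_i|^2\mu_2\ge\log\sum_j|s_{ij}|^2-C_d$. So \eqref{eq:ray} gives
\[
\bar\vp'_\tau\ge\frac1d\log\sum_{i,j}e^{\tau\cG(s_i)}|s_{ij}|^2-C'_d.
\]
The slope at infinity of $E$ along the right side is $E(f_d)$ \cite{BBJ21}, where $f_d$ is the Fubini--Study function $\frac1d\max_{i,j}(\cG(s_i)-v(s_{ij}))$. Hence $E(f_d)\le E(\cG)$. The functions $f_{d!}$ increase to $g_0\ge f_{\eta_0}$, and the result follows from Proposition \ref{prop:NA}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By construction, $\cG\le\eta_\chi$ on $U_m\otimes W_{m,\chi}$. The functions $\chi\mapsto g_\chi(v)$ are concave and uniformly bounded, so they are equi-Lipschitz on compact subsets of the interior of $P$. The same then holds for the functions $\av_m(\eta_\chi)/m$, and $e(\chi)=E(\eta_\chi)$ extends continuously to the interior. The normalized weights of $H^0(X_2,mL_2)$ equidistribute to $\mm_*\mu_2$. Together with Proposition \ref{prop:central}, this gives
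\begin{equation}\label{eq:jensen}
e(0)\le E(\cG)\le\int_Pe\ \mm_*\mu_2.
\end{equation}
If $\chi''$ is the midpoint of $\chi$ and $\chi'$, then $\eta_{\chi''}(ss')\ge\eta_\chi(s)+\eta_{\chi'}(s')$ for $s,s'\in U_m$. So $2f_{\eta_{\chi''}}\ge f_{\eta_\chi}+f_{\eta_{\chi'}}$, and $e$ is concave by Proposition \ref{prop:NA}(1). The measure $\mm_*\mu_2$ has support $P$ and barycenter $0$. Hence \eqref{eq:jensen} forces $e(\chi)=E(\cG)+\langle\xi,\chi\rangle$ on the interior, for some $\xi$. By strict concavity, $f_{\eta_\chi}-f_{\eta_0}$ is then constant. Putting $\eta=\eta_0$, we obtain
\begin{equation}\label{eq:affine}
\eta_\chi=\eta+m\langle\xi,\chi\rangle
\end{equation}
for interior rational $\chi$. On the boundary we still have $\le$, by the concavity of $g_\chi$. Thus $\cG\le\eta\boxplus\xi$.

To see that $\eta$ is algebraic, we look at the vertex $p$ of $P$ at which $\zeta$ is minimal. We may assume that $\cF$ is generated by an adapted basis $(s_i)$ of $R_1$. Let $s_i^0$ be the component of $s_i$ of weight $p$, and put
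\[
f(v)=\max_i\big(\cF(s_i)-v(s_i^0)\big).
\]
The $s_i^0$ span $U_1\otimes W_{1,p}$, so $f$ is a Fubini--Study function on $X_1$. If $s_i^0\neq0$, then it is the lowest component of $s_i$. Hence $f\le g_p$. Conversely, an element of $\cG^\lambda(U_m\otimes W_{m,\chi})$ is a weight component of an element of $\cF^\lambda R_m$. It is thus a linear combination of products of weight components of $s_{i_1},\dots,s_{i_m}$, with $\sum_j\cF(s_{i_j})\ge\lambda$ and total weight $m\chi$. Applying $\zeta$, we see that at most $Cm|\chi-p|$ factors of such a product have weight different from $p$. This shows $g_\chi\le f+C'|\chi-p|$. With concavity, it follows that $g_{\theta p}\to f$ uniformly as $\theta\uparrow1$. By \eqref{eq:affine},
\[
\eta+m\langle\xi,p\rangle=\cF_f.
\]
By Proposition \ref{prop:NA}(2), some multiple $k\cF_f$ comes from a test configuration $\cX_1$ of $(X_1,L_1)$.

The mean weight of $\xi$ on $H^0(X_2,mL_2)$ tends to zero, because $\mm$ has mean zero and the Futaki character of $X_2$ vanishes. We also have $\av_m(\cG)=\av_m(\cF)$ and $E(\eta)=E(\cF)$. So \eqref{eq:DF} gives
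\[
0\le\av_m(\eta\boxplus\xi)-\av_m(\cG)=-\frac1{2k}\DF(\cX_1)+o(1).
\]
By K-semistability $\DF(\cX_1)=0$, and both assertions follow.
\end{proof}

\begin{cor}\label{cor:split}
Every $\bT$-equivariant test configuration $\cX$ of $(X,L)$ with $\DF=0$ is the fiber product over $\bA^1$ of a test configuration of $(X_1,L_1)$ with $\DF=0$ and a product test configuration of $(X_2,L_2)$.
\end{cor}

\begin{proof}
Product metrics show that $\inf\Ca=0$ on $X$. By \eqref{eq:subgrad} and \eqref{eq:slope}, we get $M^{\rm NA}\ge0$ for all test configurations of $(X,L)$. So $(X,L)$ is K-semistable, and $\cX_0$ is reduced. In Theorem \ref{thm:split} we now have $\cF=\cG\le\eta\boxplus\xi$, with equal energies. By Proposition \ref{prop:NA}(1), $f_\cF=f_{\eta\boxplus\xi}$. By part (3) of the same proposition, $\cF=\eta\boxplus\xi$.

Thus $\cF$ is the tensor product of $\cF_f$ with the filtration on $X_2$ defined by the grading $m\langle\xi,\chi-p\rangle$. Both are integer valued, because $\cF$ is. The second defines a product test configuration. The first defines a test configuration with $\DF=0$, since its Rees algebra is the ring of invariants of the $k$-th roots of unity in the Rees algebra of $k\cF_f$.
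\end{proof}

\section{K-polystable case}\label{sec:poly}

It remains to pass from the initial filtration back to the test configuration. The following statement holds for any polarized manifold with a torus action.

\begin{prop}\label{prop:product}
Let $\cF$ be the filtration of a test configuration $\cX$, and let $\cG$ be its initial filtration. Let $\hG$ be the filtration defined by a $\bT$-invariant real grading of the algebra $R$. Assume that $\cG\le\hG$ and $\av_m(\hG)-\av_m(\cG)\to0$. Then $\cX$ is a product test configuration.
\end{prop}

\begin{proof}
We will show that $\cX_0$ degenerates back to $X$. Choose a basis of $R_m$ adapted to both $\cG$ and $\hG$. On this basis, the differences $\hG-\cG$ are nonnegative and have sum $o(N_m)$. So for any $\delta>0$, the graded pieces whose weight is within $\delta$ of $\bZ$ span a subspace $H_m\subseteq R_m$ of codimension $o(N_m)$. If $0\ne s\in R_d$ is homogeneous for the grading, then $sH_m\cap H_{m+d}\neq0$ for large $m$. Hence the weight of $s$ is within $2\delta$ of $\bZ$. It follows that $\hG$ is integer valued, and so $\hG=\cG$ on all but $o(N_m)$ basis vectors. This means that the natural $\bT$-equivariant ring map
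\[
\pi\colon\gr_\cG R\to\gr_{\hG}R\cong R
\]
has kernel and cokernel of dimension $o(N_m)$ in degree $m$.

Let $R'=\gr_\cF R$. The filtration $\wt$ induces a filtration of $R'$, whose associated graded ring is $\gr_\cG R$. For $0\ne s\in R'_m$, let $\ini(s)\in\gr_\cG R$ be its initial form, and call $s$ \emph{good} if $\pi(\ini(s))\ne0$. Since $R$ is a domain, products of good elements are good, and $\pi\circ\ini$ is multiplicative on them. Lifting a basis of weight vectors for a complement of $\ker\pi$, we get a subspace $G_m\subseteq R'_m$ of codimension $o(N_m)$ whose nonzero elements are all good.

The ring $R'$ is the quotient of a normal domain by one element, so it is equidimensional and has no embedded primes. For $0\ne s\in R'_d$ we thus have $\liminf_m\dim(sR'_m)/N_m>0$, and hence $sG_m\cap G_{m+d}\ne0$ for large $m$. So there is a good element $b$ such that $sb$ is good. Put
\[
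\lt(s)=\pi(\ini(sb))/\pi(\ini(b)),\qquad w(s)=\wt(sb)-\wt(b).
\]
Then $\lt(s)$ is a nonzero rational section of $dL$, and it is a $\bT$-eigenvector on whose weight $\zeta$ takes the value $w(s)$. Any finite set of elements $s$ admits a common $b$. From this one checks directly that the definitions do not depend on $b$, that $w$ is a valuation on $R'$, and that $\lt$ identifies $\gr_wR'$ with a graded ring $R''$ of rational sections. By construction $\dim R''_m=N_m$, and $R''$ contains the image of $\pi$. So $R''_m\cap R_m$ has codimension $o(N_m)$ in both $R''_m$ and $R_m$.

We claim that $R''=R$. Suppose that $h\in R''_d$ has a pole along a prime divisor $\Gamma$. Choose an integer $c$ such that no nonzero section of $mL$ vanishes to order $cm$ along $\Gamma$. Multiplication by $h^{cm}$ maps $R''_m\cap R_m$ into $R''_{m+cdm}$, in which the regular sections have codimension $o(N_m)$. So for large $m$ there is a nonzero $s\in R_m$ with $h^{cm}s$ regular, a contradiction. Thus $R''\subseteq R$, and equality holds by dimension.

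We may assume that $R$ and $\cF$ are generated in degree one, so that $X$ and $\cX_0$ define points of the Hilbert scheme of $\mathbb{P}^{N_1-1}$. Since $\gr_\cF R=R'$ and $\gr_wR'\cong R$, each of these points lies in the closure of the $\mathrm{GL}_{N_1}$-orbit of the other. So the two orbits coincide. Let $\lambda$ be a one-parameter subgroup that defines $\cX$. The set of points of this orbit that $\lambda$ attracts to $[\cX_0]$ is contained in the orbit of $[\cX_0]$ under the parabolic subgroup of $\lambda$, as one sees by comparing tangent spaces. Hence a conjugate of $\lambda$ under this subgroup preserves $X$. It defines the same filtration as $\lambda$, so $\cX$ is a product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:product}]
A test configuration of one factor pulls back to a test configuration of $(X,L)$ with the same Donaldson--Futaki invariant. Every one-parameter subgroup of $\Aut(X,L)$ is a product of one-parameter subgroups acting on the factors. So the pullback is a product (resp.\ trivial) only if the original one is. This proves the ``only if'' part.

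Conversely, assume that both factors are K-polystable. We saw in the proof of Corollary \ref{cor:split} that $(X,L)$ is K-semistable. Let $\cX$ be a test configuration with $\DF=0$, and apply Theorem \ref{thm:split}. As $(X_1,L_1)$ is K-polystable, $\eta$ is defined by a real grading. Then $\eta\boxplus\xi$ is defined by a $\bT$-invariant real grading of $R$, and $\cX$ is a product by Proposition \ref{prop:product}.

If both factors are K-stable, then $\bT$ is trivial, because the product test configurations of $X_2$ have $\DF=0$. By Corollary \ref{cor:split}, every test configuration of $(X,L)$ with $\DF=0$ is then a fiber product of trivial ones.
\end{proof}

\end{document}
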